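# A sharp criterion for global smooth potential flows of the attractive pressureless Euler–Poisson equations, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive pressureless Euler–Poisson equations with a neutralizing background on the torus. In every dimension, and with no assumption of symmetry or smallness, we find a necessary and sufficient condition for a smooth potential flow to be global. The initial velocity has to equal one specific vector field, which is obtained from the initial density by convex minimization. Every other potential flow develops infinite density in finite time. The result allows a variable background and linear friction, and it covers Newtonian dust in an Einstein–de Sitter universe. The critical velocity is smooth near equilibrium and for strong friction. In dimension $d\ge2$, however, there are smooth densities and backgrounds for which every potential flow blows up.

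## 1. Introduction

This paper concerns the pressureless Euler–Poisson equations

$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nu u=-\nabla\Phi,\qquad \Delta\Phi=\rho-c. \tag{1.1}
$$

Here $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge1$, and $\nu\ge0$ is a friction coefficient. The background $c(x)$ is smooth and positive, $\Phi$ has mean zero, and $\int\rho=\int c=1$. The particles attract each other. For $c\equiv1$ and $\nu=1/\sqrt6$, (1.1) describes dust in an Einstein–de Sitter universe in comoving coordinates, with $t$ equal to $\sqrt{2/3}$ times the logarithm of cosmic time. Our goal is to determine exactly which potential flows stay smooth for all $t\ge0$.

Questions of this kind are known as critical threshold problems, after Engelberg, Liu and Tadmor [12]. Sharp answers are available when the equations close into ODEs along characteristics. This happens in one dimension [10, 12], in the restricted models [15], and under radial symmetry [4, 7, 21, 22]. Carrillo and Shu [7] treated repulsion with quadratic confinement, which corresponds to a constant background, no friction and the opposite sign of the force. They found that for $d\ge2$, $d\ne4$, radial global solutions must satisfy an *equality* at every radius. Choi, Kim, Koo and Tadmor [10] later found an equality condition for the attractive problem in one dimension, where neutrality reduces the subcritical region to a line.

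Without symmetry, the Hessian of $\Phi$ is a singular integral of $\rho$, and the ODEs do not close. For attractive forces, Chae and Tadmor [8] and Cheng and Tadmor [9] obtained pointwise sufficient conditions for blow-up. We are not aware of an earlier necessary and sufficient condition for (1.1) without symmetry in dimension $d\ge2$. For one-dimensional threshold conditions with variable background, see [3, 10].

Our main tool comes from cosmological reconstruction. Brenier et al. [5] and Loeper [16] showed that the problem of joining *two prescribed densities* by a self-gravitating potential flow is convex. Loeper also proved density bounds for its minimizers and their consistency with smooth solutions. We show that an infinite-horizon version of this problem decides global regularity for the *Cauchy problem*.

### 1.1. Variational formulation & Notion of solution

A *potential datum* is a pair $(\rho_0,u_0)$ with $\rho_0\in C^\infty(\mathbb T^d)$, $\rho_0>0$, $\int\rho_0=1$, and $u_0=\nabla\phi_0$ for some $\phi_0\in C^\infty(\mathbb T^d)$.

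The standard energy estimates in $H^s\times H^{s+1}$ give a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty dt=\infty$. The solution has the form $u=\nabla\phi$, where

$$
\partial_t\phi+\tfrac12|\nabla\phi|^2+\nu\phi+\Phi=0. \tag{1.2}
$$

It is called *global* if $T^*=\infty$.

For $f$ of mean zero, write $\|f\|_{-1}=\|\nabla\Delta^{-1}f\|_{L^2}$. A *path* is a weakly continuous family $(\mu_t)_{t\ge0}$ of uniformly bounded probability densities, together with a vector field $w$ such that $\partial_t\mu+\nabla\cdot(\mu w)=0$. Define

$$
\mathcal A(\mu,w)=\frac12\int_0^\infty e^{\nu t}\Big(\int|w_t|^2\mu_t\,dx+\|\mu_t-c\|_{-1}^2\Big)dt,\qquad
\mathcal V(\varrho)=\inf_{\mu_0=\varrho}\mathcal A(\mu,w). \tag{1.3}
$$

In the variables $(\mu,\mu w)$ the action is convex and the constraint is linear. Hence $\mathcal V$ is convex. Lemmas 2.4 and 2.5 below show that $\mathcal V(\rho_0)$ has a unique minimizing path $(\rho^*,w^*)$, and that the following limit exists.

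**Definition 1.1.** The *critical velocity* of $\rho_0$ is the vector field $U[\rho_0]\in L^2$ given by

$$
\rho_0\,U[\rho_0]=\lim_{t\to0^+}\frac1t\int_0^t\rho_s^*w_s^*\,ds\qquad\text{in the sense of distributions.}
$$

### 1.2. Main results

**Theorem 1.2.** *Let $d\ge1$, $\nu\ge0$, and let $(\rho_0,\nabla\phi_0)$ be a potential datum. The following are equivalent.*

- *(a) The solution of (1.1) is global.*
- *(b) $\rho_0$ minimizes the convex functional $\varrho\mapsto\mathcal V(\varrho)+\int\phi_0\varrho\,dx$ among bounded probability densities.*
- *(c) $\nabla\phi_0=U[\rho_0]$.*

*If they fail, then $T^*<\infty$ and $\rho$ is unbounded on $[0,T^*)\times\mathbb T^d$.*

For $d=1$ and $c\equiv1$, solving along characteristics turns (c) into the line $\partial_xu_0=\frac12(\nu+\sqrt{\nu^2+4})(\rho_0-1)$, as in [10]. In general we obtain the following consequences.

**Corollary 1.3.** *Let $(\rho,\nabla\phi)$ be a global solution other than the equilibrium $(c,0)$.*

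1. *No other global potential flow has the same initial density, and none has the same initial velocity.*
2. *One has $\int(\rho_0-c)\phi_0<0$ and*
$$\int\rho_0|u_0|^2dx-\|\rho_0-c\|_{-1}^2=2\nu\,\mathcal V(\rho_0).$$
*In particular, for $\nu=0$ every potential flow of nonzero energy blows up.*
3. *With $\kappa=\sqrt{2\min c}$,*
$$\int_t^\infty e^{\nu s}\Big(\frac12\int(\rho+c)|u|^2dx+\|\rho-c\|_{-1}^2\Big)ds\le e^{-\kappa t}\Big|\int(\rho_0-c)\phi_0\,dx\Big|.$$
4. *Continued to the past, the solution develops unbounded density in finite time.*

We shall see that $U[\rho_0]$ is always a gradient. Thus $\rho_0$ carries a global smooth potential flow if and only if $U[\rho_0]$ is smooth. Both alternatives occur.

**Theorem 1.4.** *All densities below are smooth, positive and of mass one.*

- *(i) For every $c$ and $\nu\ge0$, the field $U[\rho_0]$ is smooth if $\|\rho_0-c\|_{C^2}$ is small enough.*
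- *(ii) For every $c$ and $\rho_0$, the field $U[\rho_0]$ is smooth if $\nu$ is large enough.*
- *(iii) Let $d\ge2$. For every sufficiently large $\nu$ there are $c$ and $\rho_0$ such that every potential flow with initial density $\rho_0$ blows up.*

By Corollary 1.3(4), running the solutions of (i) backward produces global solutions with arbitrarily large initial density, for every $c$ and $\nu$.

### 1.3. Sketch of the proof & Plan of the paper

Section 2 proves Theorem 1.2. Along a global solution, the trace of the equation for $\nabla u$ bounds the density. The quantity $e^{\nu t}\int(\rho-c)\phi$ then satisfies a Riccati inequality, so it can never be positive. This forces the action to be finite, and the solution turns out to minimize it.

For the converse, a nonlinear diffusion removes high densities from any path without increasing its action. The minimizer therefore has bounded density. Under (b) it coincides with the local smooth solution, and a continuation criterion shows that this solution is global.

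Section 3 proves Theorem 1.4. Parts (i) and (ii) use the implicit function theorem. Part (iii) treats strong friction as a perturbation of optimal transport.

**Remark 1.5.** We record the limits of the result and the origin of some ideas.

- The sign of the force is essential. For repulsion the action is not convex, and we do not obtain a criterion for the non-radial version of the problem in [7].
- The potential assumption is also essential. For $c\equiv1$, every shear flow $\rho=1$, $u=e^{-\nu t}f(x_2)e_1$ is global.
- We do not know whether the situation in Theorem 1.4(iii) occurs for $c\equiv1$.
- The identities (2.4) and (2.5) are instances of the Lasry–Lions monotonicity computation [13], which was used for long-time behavior in [6]. Bounding minimizers by means of a diffusion is related to flow interchange [14]. Section 3.2 adapts Loeper's argument [18] for the necessity of the Ma–Trudinger–Wang condition [19].

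## 2. Proof of Theorem 1.2 by action minimization

For pointwise quantities, a prime denotes $\partial_t+u\cdot\nabla$. The matrix $M=\nabla u$ is symmetric. With $\theta=\operatorname{tr}M$,

$$
\rho'=-\rho\theta,\qquad M'=-M^2-\nu M-D^2\Phi,\qquad \theta'=-|M|^2-\nu\theta-(\rho-c). \tag{2.1}
$$

Let $X(t,x)$ be the flow of $u$, so that $X''+\nu X'=-\nabla\Phi(t,X)$. The next two lemmas hold for every real $\nu$, so they also apply backward in time.

**Lemma 2.1.** *If $T^*<\infty$, then $\rho$ is unbounded on $[0,T^*)\times\mathbb T^d$.*

*Proof.* Suppose that $\rho$ is bounded, and write $T=T^*$. Since $|M|^2\ge\theta^2/d$, there is $C_1$ such that $\theta'\le-\theta^2/(2d)$ whenever $\theta\le-C_1$. As $\theta$ is finite before time $T$, it follows that

$$\theta\ge-C_1-\frac{2d}{T-t}.$$

Let $H(t)=\sup_{s\le t}\|D^2\Phi(s)\|_\infty$. The largest eigenvalue $\lambda$ of $M$ satisfies $\lambda'\le-\lambda^2+|\nu\lambda|+H$ almost everywhere. Hence $\lambda\le C+H^{1/2}$. These two bounds give

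$$
\|M(t)\|_\infty\le C\Big(1+\frac1{T-t}+H(t)^{1/2}\Big). \tag{2.2}
$$

Fix $d<p<\infty$ and set $N=e+\|\nabla\rho\|_{L^p}+\|\nabla\theta\|_{L^p}$. Because $u$ is a gradient, $\|\nabla M\|_{L^p}\le C\|\nabla\theta\|_{L^p}$. Differentiating the first and third equations of (2.1) in space therefore gives

$$\frac{dN}{dt}\le C(1+\|M\|_\infty)N.$$

The logarithmic estimate for singular integrals (as in [2]) gives $\|D^2\Phi\|_\infty\le C(1+\|\rho\|_\infty)\log N$. Together with (2.2), this yields

$$H(t)\le C+C\log\frac T{T-t}+CH(t)^{1/2}.$$

Thus $H$ is integrable on $[0,T)$. The matrix $F=DX$ solves $F''+\nu F'=-D^2\Phi(t,X)F$, so $F$ and $F'$ are bounded. Also $\det F=\rho_0/\rho(t,X)$ is bounded away from zero. Hence $M(t,X)=F'F^{-1}$ is bounded, which contradicts $T^*<\infty$. ∎

### 2.1. Global solutions minimize the action

Put $\Lambda=\max(\max\rho_0,\max c)$.

**Lemma 2.2.** *A global solution satisfies $\rho\le\Lambda$.*

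*Proof.* The argument is of the type used in [8, 9]. Along a characteristic, $y=\log\rho$ satisfies

$$y''+\nu y'\ge\frac1d(y')^2+e^y-\Lambda.$$

If $\rho$ exceeds $\Lambda$, then at some time $e^y>\Lambda$ and $y'>0$. From then on $e^{\nu t}y'$ increases, so $y$ increases and $y''+\nu y'$ is bounded below by a positive constant. Hence $y\to\infty$. For large $t$ we then have $y''\ge(y')^2/(2d)+1$, which forces blow-up in finite time. ∎

From now on $\nu\ge0$. Define

$$K=\int\rho|u|^2,\qquad P=\|\rho-c\|_{-1}^2,\qquad \mathcal E=\tfrac12(K-P),\qquad q=e^{\nu t}\int(\rho-c)\phi.$$

Equations (1.1) and (1.2) give

$$
\frac{d\mathcal E}{dt}=-\nu K,\qquad \frac d{dt}\big(e^{\nu t}\mathcal E\big)=-\frac\nu2e^{\nu t}(K+P), \tag{2.3}
$$

$$
\frac{dq}{dt}=e^{\nu t}D,\qquad D:=\frac12\int(\rho+c)|u|^2+P. \tag{2.4}
$$

Moreover $q=-e^{\nu t}\int u\cdot\nabla\Phi$, so $|q|\le e^{\nu t}\|u\|_{L^2}P^{1/2}$.

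**Lemma 2.3.** *A global solution satisfies*

$$\int_t^\infty e^{\nu s}D\,ds=-q(t)\le|q(0)|e^{-\kappa t}\qquad(t\ge0).$$

*Proof.* **Step 1: $\int_0^Te^{\nu t}P\,dt\le C(1+T)$.** By Lemma 2.2, $P$ is bounded. This settles the case $\nu=0$.

Let $\nu>0$. Then $\mathcal E$ is bounded below, so $\int_0^\infty K<\infty$. Choose $t_n\to\infty$ with $\rho(t_n)\rightharpoonup\rho_\infty$ weakly-$*$ in $L^\infty$. Since $\int_{t_n}^{t_n+1}K\to0$, we have $\rho(t_n+s)\rightharpoonup\rho_\infty$ uniformly for $s\in[0,1]$. By elliptic compactness, $\nabla\Phi(t_n+s)\to\nabla\Phi_\infty$ uniformly, where $\Delta\Phi_\infty=\rho_\infty-c$. Passing to the limit in

$$\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nu\rho u=-\rho\nabla\Phi$$

gives $\rho_\infty\nabla\Phi_\infty=0$.

Since $\Phi_\infty\in H^2$, its Laplacian vanishes almost everywhere on $\{\nabla\Phi_\infty=0\}$. Thus $\rho_\infty=c$ almost everywhere on $\{\rho_\infty>0\}$. The two densities have equal mass, so $\rho_\infty=c$. It follows that the nonincreasing function $\mathcal E$ tends to zero, and so $\mathcal E\ge0$. The second identity in (2.3) now gives $\int_0^\infty e^{\nu t}P\le2\mathcal E(0)/\nu$.

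**Step 2: $q\le0$.** Suppose $q(t_0)>0$. Then $q>0$, and hence $P>0$, for all $t\ge t_0$. By (2.4),

$$\frac{dq}{dt}\ge\frac{\min c}{2}\,\frac{q^2}{e^{\nu t}P}.$$

Integrating, and using Cauchy–Schwarz and Step 1,

$$\frac1{q(t_0)}\ge\frac{\min c}2\int_{t_0}^T\frac{dt}{e^{\nu t}P}\ge\frac{(T-t_0)^2}{C(1+T)}.$$

This fails for large $T$.

**Step 3.** We have $e^{\nu t}D\ge\kappa e^{\nu t}\|u\|_{L^2}P^{1/2}\ge\kappa|q|$. Hence $|q(t)|\le|q(0)|e^{-\kappa t}$, and it remains to integrate (2.4). ∎

*Proof of Theorem 1.2, (a)⇒(b).* Let $(\mu,w)$ be any path of finite action. By (1.2),

$$\frac d{dt}\Big(e^{\nu t}\int\phi\mu\Big)=e^{\nu t}\int\Big(w\cdot u-\frac12|u|^2-\Phi\Big)\mu.$$

The same formula holds for $(\rho,u)$. Also,

$$\|\mu-c\|_{-1}^2=P-2\int\Phi(\mu-\rho)+\|\mu-\rho\|_{-1}^2.$$

Therefore the integrands of $\mathcal A(\mu,w)$ and $\mathcal A(\rho,u)$ differ by

$$\frac{dB}{dt}+\frac{e^{\nu t}}2\Big(\int|w-u|^2\mu+\|\mu-\rho\|_{-1}^2\Big),\qquad B=e^{\nu t}\int\phi(\mu-\rho).$$

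By Lemma 2.3, $\mathcal A(\rho,u)$ is finite, and $|B|\le e^{\nu t}\|u\|_{L^2}\|\mu-\rho\|_{-1}$ is integrable. So $B\to0$ along a sequence of times tending to infinity. We obtain

$$
\mathcal A(\mu,w)+\int\phi_0\mu_0=\mathcal A(\rho,u)+\int\phi_0\rho_0+\frac12\int_0^\infty e^{\nu t}\Big(\int|w-u|^2\mu+\|\mu-\rho\|_{-1}^2\Big)dt. \tag{2.5}
$$

Taking $\mu_0=\rho_0$ shows that $\mathcal A(\rho,u)=\mathcal V(\rho_0)$. Taking $\mu_0$ arbitrary gives (b). ∎

### 2.2. Minimizers do not concentrate

Let $W_2$ be the quadratic Wasserstein distance on $\mathbb T^d$. We use the following known facts.

- **(W1)** [1, Theorems 8.2.1 and 8.3.1] A path of finite action is locally absolutely continuous for $W_2$, with speed at most $\|w_t\|_{L^2(\mu_t)}$. Its densities are the time marginals of a probability measure on integral curves of $w$. Conversely, an absolutely continuous curve has a velocity field whose norm equals its speed.
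- **(W2)** [17] If $\mu,\tilde\mu\le L$, then the geodesic between them has densities at most $L$, and $\|\mu-\tilde\mu\|_{-1}\le L^{1/2}W_2(\mu,\tilde\mu)$.
- **(W3)** [20] If $f$ is smooth and $rf'(r)\ge f(r)>0$ for $r>0$, then the $W_2$ distance between two smooth positive solutions of $\partial_s\mu=\Delta f(\mu)$ is nonincreasing.

By (W2), $\mathcal V$ is finite: one can follow the geodesic to $c$ and then rest. Inserting a geodesic of duration $h\le1$ at the start of a path gives, for $\varrho,\tilde\varrho\le L$,

$$
\mathcal V(\tilde\varrho)\le e^{\nu h}\Big(\frac{W_2^2(\varrho,\tilde\varrho)}{2h}+C_Lh+\mathcal V(\varrho)\Big). \tag{2.6}
$$

**Lemma 2.4.** *There is a unique minimizing path $(\rho^*,w^*)$ from $\rho_0$, and $\rho^*\le\Lambda$.*

*Proof.* Choose a smooth convex function $f$ that vanishes on $[0,\Lambda]$ and is positive on $(\Lambda,\infty)$. Then $g(r)=(r-\Lambda)f(r)$ is convex and nonnegative. For a bounded density $\varrho$ and $\delta>0$, let $R_\delta\varrho$ be the value at $s=\delta^{-1/2}$ of the solution of

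$$\partial_s\mu=\Delta\big(f(\mu)+\delta\mu\big),\qquad \mu|_{s=0}=e^{\delta\Delta}\varrho.$$

The map $R_\delta$ does not increase the supremum. By (W3) it is 1-Lipschitz for $W_2$. Along the diffusion, $\int g(\mu)$ is nonincreasing. Since $c\le\Lambda$, we also have

$$\frac d{ds}\|\mu-c\|_{-1}^2=-2\int(\mu-c)\big(f(\mu)+\delta\mu\big)\le-2\int g(\mu)+C\delta.$$

Hence

$$
\|R_\delta\varrho-c\|_{-1}^2+2\delta^{-1/2}\int g(R_\delta\varrho)\le\big(\|\varrho-c\|_{-1}+C\delta\big)^2+C\delta^{1/2}. \tag{2.7}
$$

Because $\rho_0\le\Lambda$, we have $R_\delta\rho_0=e^{(\delta+\sqrt\delta)\Delta}\rho_0\to\rho_0$ as $\delta\to0$.

Now let $(\mu,w)$ be a path from $\rho_0$ of finite action. The curves $t\mapsto R_\delta\mu_t$ are equicontinuous. A subsequence converges to a curve $\tilde\mu_t$ with $\tilde\mu_0=\rho_0$ and $W_2(\tilde\mu_t,\tilde\mu_s)\le W_2(\mu_t,\mu_s)$. By (2.7) and weak lower semicontinuity,

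$$\|\tilde\mu_t-c\|_{-1}\le\|\mu_t-c\|_{-1},\qquad \int g(\tilde\mu_t)=0.$$

So $\tilde\mu\le\Lambda$, and by (W1) its action is at most $\mathcal A(\mu,w)$.

It therefore suffices to minimize over paths bounded by $\Lambda$. Along a minimizing sequence the momenta $\mu w$ are bounded in $L^2$, and the direct method gives a minimizer. Strict convexity of $\|\cdot\|_{-1}^2$ determines $\rho^*$. Strict convexity of the kinetic term then determines $\rho^*w^*$. ∎

Let $\Delta\Phi^*=\rho^*-c$. The field $\nabla\Phi^*$ is bounded and continuous. Let $\Pi$ be the measure on curves $\gamma$ that (W1) associates with the minimizer.

For any probability measure on curves with uniformly bounded marginals, define the action by (1.3), with the mean of $|\gamma'(t)|^2$ as kinetic term. By Jensen's inequality, its marginals form a path with no larger action. Thus $\Pi$ is minimizing among such measures with initial marginal $\rho_0$.

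**Lemma 2.5.** *For $\Pi$-almost every $\gamma$,*

$$
\gamma''+\nu\gamma'=-\nabla\Phi^*(t,\gamma). \tag{2.8}
$$

*The critical velocity exists and is the conditional mean of $\gamma'(0)$ given $\gamma(0)$. It equals $\nabla\phi^*$ for some $\phi^*\in H^1$, and every smooth probability density $\varrho$ satisfies*

$$
\mathcal V(\varrho)\ge\mathcal V(\rho_0)-\int\phi^*(\varrho-\rho_0). \tag{2.9}
$$

*Proof.* We use two kinds of variations $\gamma\mapsto\gamma+s\zeta+O(s^2)$. Both have compact support in time and keep the marginals $\mu^s$ bounded. By (W2), $\|\mu_t^s-\rho_t^*\|_{-1}^2=O(s^2)$. The derivative of the action at $s=0$ is therefore

$$
\int\!\!\int_0^\infty e^{\nu t}\big(\gamma'\cdot\zeta'-\nabla\Phi^*(t,\gamma)\cdot\zeta\big)dt\,d\Pi. \tag{2.10}
$$

First take a measurable set $A$ of curves and $\chi\in C_c^\infty((0,\infty);\mathbb R^d)$. Replace $\gamma$ by $\gamma+s\chi$ for $\gamma\in A$. The new marginals are at most $2\Lambda$, and the initial one is unchanged. So (2.10) vanishes for $\zeta=\mathbf 1_A\chi$. As $A$ and $\chi$ are arbitrary, (2.8) follows. In particular $\gamma'(0)\in L^2(\Pi)$, and the limit in Definition 1.1 is the stated conditional mean.

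Next let $\Psi_s$ be a smooth family of diffeomorphisms with $\Psi_0=\mathrm{id}$ and $\partial_s\Psi_s|_{s=0}=v$. Replace $\gamma(t)$ by $\Psi_{s\chi(t)}(\gamma(t))$, where $\chi$ is now a scalar cutoff with $\chi(0)=1$. By (2.8) and (2.10), for both signs of $s$,

$$
\mathcal V\big((\Psi_s)_\#\rho_0\big)\le\mathcal V(\rho_0)-s\int\rho_0\,U[\rho_0]\cdot v+o(s). \tag{2.11}
$$

If $\nabla\cdot(\rho_0v)=0$, the flow of $v$ preserves $\rho_0$, so the integral in (2.11) vanishes. Thus $U[\rho_0]$ is orthogonal to all divergence-free fields, and $U[\rho_0]=\nabla\phi^*$.

Finally, put $\varrho_s=\rho_0+s(\varrho-\rho_0)$. For small $|s|$, the flow of $-\varrho_s^{-1}\nabla\Delta^{-1}(\varrho-\rho_0)$ pushes $\rho_0$ to $\varrho_s$. Then (2.11) reads

$$\mathcal V(\varrho_s)\le\mathcal V(\rho_0)-s\int\phi^*(\varrho-\rho_0)+o(s).$$

Taking $s<0$ bounds from below the left derivative at $0$ of the convex function $s\mapsto\mathcal V(\varrho_s)$. This gives (2.9). ∎

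### 2.3. Conclusion of the proof

*Proof of Theorem 1.2, (c)⇒(b).* If $U[\rho_0]=\nabla\phi_0$, then (2.9) holds with $\phi_0$ in place of $\phi^*$. For a bounded density $\varrho$, apply it to $e^{\delta\Delta}\varrho$ and let $\delta\to0$, using (2.6). ∎

*Proof of Theorem 1.2, (b)⇒(c) and (a).* Under (b), $\Pi$ minimizes the action plus $\int\phi_0(\gamma(0))\,d\Pi$, with the initial marginal free. Repeat the first variation of Lemma 2.5, now allowing $\chi(0)\ne0$. It gives

$$\int_A\big(\nabla\phi_0(\gamma(0))-\gamma'(0)\big)\cdot\chi(0)\,d\Pi=0.$$

Hence $\gamma'(0)=\nabla\phi_0(\gamma(0))$ almost surely, which implies (c).

Let $T<T^*$. Lift the curves to $\mathbb R^d$ and compare them with the smooth flow by setting

$$Z(t)=\int\Big(|\gamma(t)-X(t,\gamma(0))|^2+|\gamma'(t)-X'(t,\gamma(0))|^2\Big)d\Pi.$$

We have just shown that $Z(0)=0$. On $[0,T]$, $\nabla\Phi$ is Lipschitz and $\rho$ is bounded. By Lemma 2.4 and (W2),

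$$\|\nabla\Phi^*-\nabla\Phi\|_{L^2(\rho^*)}\le\Lambda^{1/2}\|\rho^*-\rho\|_{-1}\le C_TZ^{1/2}.$$

So $dZ/dt\le C_TZ$, and $Z=0$. This is the uniqueness argument of [17]. Consequently $\rho=\rho^*\le\Lambda$ on $[0,T^*)$, and Lemma 2.1 gives $T^*=\infty$. The last assertion of the theorem is also Lemma 2.1. ∎

*Proof of Corollary 1.3.* The first half of item 1 is (c). For the second half, apply (2.5) to two global solutions with the same $\phi_0$, in both orders. The remainder must vanish, so the solutions agree.

Item 3 is Lemma 2.3, which also gives $q(0)<0$. It shows that $e^{\nu t}\mathcal E$ is integrable, so integrating (2.3) gives $\mathcal E(0)=\nu\mathcal A(\rho,u)=\nu\mathcal V(\rho_0)$. This proves item 2.

For item 4, suppose the solution is smooth for all $t\le0$. Lemma 2.2, applied backward, bounds $P$ there. For $t\le0$ we have $q\le q(0)<0$ and

$$\frac d{dt}\Big(-\frac1q\Big)\ge\frac{\min c}{2e^{\nu t}P}\ge\frac1C.$$

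A positive function cannot satisfy this on $(-\infty,0]$. So the backward lifespan is finite, and Lemma 2.1 applies. ∎

## 3. Analysis of the regularity of the critical velocity

For large $\nu$ we use $\nu t$ as the time variable. Characteristics then solve

$$
X''+X'=-\varepsilon\nabla\Phi(t,X),\qquad \varepsilon=\nu^{-2}, \tag{3.1}
$$

and the action is a multiple of $\int_0^\infty e^t(K+\varepsilon P)\,dt$.

### 3.1. Proof of Theorem 1.4(i) and (ii)

By Theorem 1.2, it suffices to construct one global smooth potential flow with initial density $\rho_0$. We label the particles by their *final* positions $a$. Write $X=a+\xi(t,a)$, $F=DX$ and $\rho=X_\#c$. Fix $0<\alpha<1$.

**Step 1: The force.** For $E\in C^{1,\alpha}(\mathbb T^d;\mathbb R^d)$, let

$$\mathcal C_X(E)=\Big(\sum_jdE_j\wedge dX_j,\ \int F^TE\,da\Big).$$

The first component is a closed $C^\alpha$ two-form of mean zero. We have $\mathcal C_X(E)=0$ exactly when the one-form $E\cdot dX$ is exact. The force $E(\xi)=-\nabla\Phi\circ X$ is characterized by

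$$\operatorname{tr}(\operatorname{adj}F\;DE)=(c\circ X)\det F-c,\qquad \mathcal C_X(E)=0.$$

The left sides are linear in $E$ and polynomial in $F$. They take values in a fixed Banach space, since the first has mean zero by Piola's identity. If $X$ is a diffeomorphism, they are the pullback of the div–curl system, so they define an isomorphism. Hence $\xi\mapsto E(\xi)$ is smooth in $C^{1,\alpha}$. Also $E(0)=0$, and

$$L\xi:=DE(0)\xi=\nabla\Delta^{-1}\nabla\cdot(c\xi).$$

Let $\mathcal Y_\beta$ consist of the continuous maps $[0,\infty)\to C^{1,\alpha}$ that are $O(e^{-\beta t})$. Let $\mathcal X_\beta=\{\xi:\xi,\xi',\xi''\in\mathcal Y_\beta\}$. The initial condition is

$$
\rho_0(X(0))\det F(0)-c=0, \tag{3.2}
$$

an equation in the space of $C^\alpha$ functions of mean zero. Its left side is $C^1$ in $(\xi,\rho_0)\in\mathcal X_\beta\times C^2$.

**Step 2: Near equilibrium.** Choose $\nu<\beta<\frac12(\nu+\sqrt{\nu^2+4\min c})$. We solve $\xi''+\nu\xi'=E(\xi)$ together with (3.2). The linearization at $\xi=0$, $\rho_0=c$ is

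$$\xi''+\nu\xi'-L\xi=f,\qquad \nabla\cdot(c\,\xi(0))=g.$$

Split $C^{1,\alpha}$ into $\ker L=\{\nabla\cdot(c\xi)=0\}$ and the gradients. On $\ker L$, the first equation has a unique solution in $\mathcal X_\beta$, because $\beta>\nu$.

On gradients, the spectrum of $L$ lies in $[\min c,\max c]$. Indeed, for other $z\in\mathbb C$ the operator $\nabla\cdot((c-z)\nabla)$ is invertible modulo constants, by Lax–Milgram and Schauder theory. Factor the equation as

$$(\partial_t-R_+)(\partial_t-R_-)\xi=f,\qquad R_\pm=\tfrac12\big(-\nu\pm\sqrt{\nu^2+4L}\big).$$

The spectrum of $R_+$ is positive, and that of $R_-$ lies below $-\beta$. We invert the first factor from $t=\infty$, and the second from the initial value, which $g$ determines. So the linearization is an isomorphism, and the implicit function theorem gives a solution for $\rho_0$ near $c$ in $C^2$.

This solution is a potential flow. Indeed,

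$$
\partial_t\big(e^{\nu t}X'\cdot dX\big)=e^{\nu t}\,d\big(\tfrac12|X'|^2-\Phi\circ X\big), \tag{3.3}
$$

and $e^{\nu t}X'\cdot dX\to0$. Hence $X'\cdot dX$ is exact at every time.

**Step 3: Strong friction.** The optimal transport map $S=a+\xi_0$ from $c$ to $\rho_0$ is a smooth diffeomorphism, with $\xi_0$ a gradient and $DS$ positive definite. This is the periodic form of Caffarelli's regularity theorem [11]. In $\mathcal X_{1/2}$ we solve

$$\xi''+\xi'=\varepsilon E(\xi),\qquad \mathcal C_{X(0)}(\xi'(0))=0,$$

together with (3.2). At $\varepsilon=0$, a solution is $\xi=e^{-t}\xi_0$.

The operator $\partial_t^2+\partial_t$ maps $\mathcal X_{1/2}$ onto $\mathcal Y_{1/2}$, with kernel $\{e^{-t}\zeta:\zeta\in C^{1,\alpha}\}$. On this kernel, the two remaining equations linearize to

$$\zeta\longmapsto\Big(-\mathcal C_{\mathrm{id}}(\zeta),\ \nabla\cdot\big(c\,(DS)^{-1}\zeta\big)\Big).$$

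The first component determines $\zeta$ up to a gradient, and the second is uniformly elliptic on gradients. So the linearization is an isomorphism, and there is a solution for small $\varepsilon$. It is a potential flow at $t=0$, and remains so by the analogue of (3.3).

**Step 4: Smoothness.** In either case, replace $(\rho_0,c)$ by its translate by a small $y\in\mathbb R^d$. The equations depend smoothly on $(\xi,y)$, so their locally unique solution is a smooth function of $y$. That solution is $\xi(t,\cdot+y)$. Hence $\xi$ is smooth in space, and the equation gives smoothness in time. ∎

### 3.2. Proof of Theorem 1.4(iii)

We use the scaling (3.1). Suppose that, along some sequence $\varepsilon\to0$, every pair $(\rho_0,c)$ carries a global smooth potential flow. We let one heavy cloud move a short distance, and show that its field prevents a very light cloud from being transported continuously.

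**Step 1: The configuration.** Let $\Delta G=\delta_0-1$ on $\mathbb T^d$. Choose $p$ with $0<|p|<1/10$ and $\nabla\partial_1^2\partial_2^2G(-p)\ne0$. Let $z$ be a small positive multiple of this vector, with $|z|<|p|/20$. Let $b$ be a smooth radial probability density supported in $B_{|p|/20}$. Define $\Phi^0_t$ by

$$\Delta\Phi_t^0=b(\cdot-p-e^{-t}z)-b(\cdot-p).$$

Near the origin, $\Phi_t^0(x)=G(x-p-e^{-t}z)-G(x-p)$. For small $z$ we therefore have $\partial_1^2\partial_2^2\Phi^0_t(0)<0$ for every $t$. Put

$$k(x,a)=\int_0^\infty e^t\Big(\Phi^0_t\big(a+e^{-t}(x-a)\big)-\Phi^0_t(a)\Big)dt.$$

This function is smooth near $(0,0)$, and

$$\partial_{x_1}^2\partial_{a_2}^2k(0,0)=\int_0^\infty e^{-t}(1-e^{-t})^2\,\partial_1^2\partial_2^2\Phi_t^0(0)\,dt<0.$$

Hence we can fix $\eta<|p|/20$ such that, with $x_\pm=\pm\eta e_1$,

$$
\sum_{i,j=\pm}\Big(k(0,j\eta e_2)+k(x_i,0)-k(0,0)-k(x_i,j\eta e_2)\Big)>0. \tag{3.4}
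$$

Let $\sigma$ be a smooth radial probability density that is positive exactly on $B_{2\eta}$. Let $\sigma_n$ be mollifications of $\frac12(\delta_{x_+}+\delta_{x_-})$ with shrinking supports. Choose small $m_n\to0$ with $m_n\|\sigma_n\|_\infty\le1$, and set

$$
\begin{aligned}
\rho_{0,n}&=(1-m_n-m_n^2)\,b(\cdot-p-z)+m_n\sigma_n+m_n^2,\\
c_n&=(1-m_n-m_n^2)\,b(\cdot-p)+m_n\sigma+m_n^2.
\end{aligned}
$$

By Lemma 2.2, the corresponding global solutions have uniformly bounded densities. Below, constants are independent of $n$ and $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$, uniformly in $n$.

**Step 2: Characteristics are nearly straight.** Each solution minimizes the action. Compare it with the geodesic from $\rho_{0,n}$ to $c_n$, run so that a fraction $e^{-t}$ of the distance remains at time $t$. By (W2), the geodesic has $\int e^t(K+\varepsilon P)\le W_2^2(\rho_{0,n},c_n)+C\varepsilon$. By Cauchy–Schwarz, every path of finite action has $\int e^tK\ge W_2^2(\rho_{0,n},c_n)$. Thus

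$$
\int_0^\infty e^tP\,dt\le C,\qquad \int_0^\infty e^tK\,dt\le W_2^2(\rho_{0,n},c_n)+C\varepsilon. \tag{3.5}
$$

Interpolation between $L^2$ and $C^{1/2}$ then gives $\int_t^\infty\|\nabla\Phi\|_\infty ds\le Ce^{-\vartheta t}$ for some $\vartheta\in(0,1)$. So the characteristic $\gamma$ starting at $x$, lifted to $\mathbb R^d$, has a limit $a$, and

$$
\gamma=a+e^{-t}(x-a)+r,\qquad r'+r=\varepsilon\int_t^\infty\nabla\Phi(s,\gamma)\,ds,\qquad r(0)=0. \tag{3.6}
$$

In particular $|r|\le C\varepsilon e^{-\vartheta t}$. The map $x\mapsto a$ pushes $\rho_{0,n}$ to $c_n$.

By the rescaled form of (1.2), every curve $\omega$ satisfies

$$\int_0^Te^t\Big(\frac12|\omega'|^2-\varepsilon\Phi(t,\omega)\Big)dt\ge e^T\phi(T,\omega(T))-\phi(0,\omega(0)),$$

with equality for characteristics. Given two characteristics $\gamma,\tilde\gamma$, apply this to $\gamma+h$ and $\tilde\gamma-h$, where

$$h(t)=\frac{1-e^{-t}}{1-e^{-T}}\big(\tilde\gamma(T)-\gamma(T)\big).$$

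These two curves exchange the endpoints. Adding the inequalities gives

$$
\frac{(\tilde x-x)\cdot(\tilde\gamma(T)-\gamma(T))}{1-e^{-T}}\ge\varepsilon\int_0^Te^t\big(\Phi(\gamma+h)+\Phi(\tilde\gamma-h)-\Phi(\gamma)-\Phi(\tilde\gamma)\big)dt. \tag{3.7}
$$

Take $T=\frac12\log(1/\varepsilon)$, so that the potential terms are $O(\sqrt\varepsilon)$. Comparing a characteristic with a shortest segment on the torus gives the first estimate below. For bounded $\tilde x-x$, (3.7) gives the second:

$$
|a-x|\le\operatorname{dist}_{\mathbb T^d}(a,x)+o(1),\qquad (\tilde x-x)\cdot(\tilde a-a)\ge-o(1). \tag{3.8}
$$

**Step 3: The limit $n\to\infty$.** Fix $\varepsilon$ and pass to a subsequence. The potentials converge to some $\Phi^\varepsilon$ in $C^1(\mathbb T^d)$, locally uniformly in time. The graphs $\{(x,X_n(n,x))\}$ converge in the sense of Kuratowski to a closed set $\Gamma_\varepsilon\subset\mathbb R^d\times\mathbb R^d$. By (3.6), it is also the limit of the graphs of $x\mapsto a$. Its pairs are joined by limit curves that satisfy (3.6)–(3.8) with $\Phi^\varepsilon$.

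By (3.6) and (3.8), all but $O(m_n)$ of the mass stays outside $B_{|p|/2}$. So $\Phi^\varepsilon$ is harmonic in that ball. By (3.5), the function

$$g(t)=\|\nabla\Phi^\varepsilon_t\|_{C^1(B_{|p|/4})}$$

is bounded in $L^2(e^tdt)$. As $\varepsilon\to0$, (3.5) forces the limit densities to converge to the geodesic $b(\cdot-p-e^{-t}z)$. Hence $\Phi_t^\varepsilon\to\Phi_t^0$.

We claim that pairs of $\Gamma_\varepsilon$ with all four points in $\overline{B_{2\eta}}$ satisfy

$$
(\tilde x-x)\cdot(\tilde a-a)\ge\varepsilon\big(k(x,\tilde a)+k(\tilde x,a)-k(x,a)-k(\tilde x,\tilde a)\big)-o(\varepsilon). \tag{3.9}
$$

Indeed, (3.6) and Young's convolution inequality give $\|r\|_{L^2(e^tdt)}\le C\varepsilon$, and likewise for $\tilde r$. Let $T\to\infty$ in (3.7) along a sequence on which $e^{T/2}(|r(T)|+|\tilde r(T)|)\to0$. Since $\int_0^Te^tg\le Ce^{T/2}$, we may replace $h$ by $(1-e^{-t})(\tilde a-a)$ in the limit. The integral becomes

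$$\int_0^\infty e^t\big(\Phi^\varepsilon(\tilde\gamma-\ell)-\Phi^\varepsilon(\tilde\gamma)+\Phi^\varepsilon(\gamma+\ell)-\Phi^\varepsilon(\gamma)\big)dt,\qquad \ell=e^{-t}(\tilde x-x)+\tilde r-r.$$

Dropping $r$ and $\tilde r$ changes it by at most $C\int e^tg(|r|+|\tilde r|)=O(\varepsilon)$. The remaining integrand is at most $Cg$, so its tails are uniformly small. We can therefore replace $\Phi^\varepsilon$ by $\Phi^0$ with an error $o(1)$. This proves (3.9).

**Step 4: The light cloud.** Suppose that a mass larger than $2m_n^2$ travelled from the heavy source to $B_{2\eta}$. By mass balance, some of the light source would travel to the heavy target. Two such pairs have $(\tilde x-x)\cdot(\tilde a-a)\le-|p|^2/2$, contrary to (3.8).

Consequently the part of the transport plan that ends in $B_{2\eta}$, divided by $m_n$, converges along a subsequence to a coupling of $\frac12(\delta_{x_+}+\delta_{x_-})$ and $\sigma$. This coupling is supported in $\Gamma_\varepsilon$. The closed sets

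$$A_\pm=\{a\in\overline{B_{2\eta}}:(x_\pm,a)\in\Gamma_\varepsilon\}$$

therefore cover the ball, and each has $\sigma$-measure at least $1/2$. So $A_+$ contains a point with $a_1\le0$, and $A_-$ contains one with $a_1\ge0$. By (3.8), $a_1\le o(1)$ on $A_-$ and $a_1\ge-o(1)$ on $A_+$.

For $j\in\{-1,0,1\}$, the segment $\{j\eta e_2+se_1:|s|\le\eta\}$ is connected. It therefore contains a point

$$a^j=j\eta e_2+o(1)\,e_1\in A_+\cap A_-.$$

Now we use that $X_n(n,\cdot)$ is a homeomorphism. There are two sequences tending to $a^0$ whose preimages tend to $x_+$ and $x_-$. The preimage of the segment joining them is connected, so it contains a point whose first coordinate is zero. These points are bounded by (3.8). In the limit we obtain $(x,a^0)\in\Gamma_\varepsilon$ with $x\cdot e_1=0$. Each of the points $\pm\eta e_i$, $i\ge2$, lies in $A_+\cup A_-$, so (3.8) gives $x=o(1)$.

Finally, apply (3.9) to $(x,a^0)$ and each of the four pairs $(x_\pm,a^{\pm1})$, and add. The left side is

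$$-2\,x\cdot(a^{1}+a^{-1}-2a^0)=0,$$

because the vector in parentheses is parallel to $e_1$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ contradicts (3.4). ∎
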